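\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The Liouville comparison principle for nonsymmetric operators and its exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Pinchover's Liouville comparison theorem to nonsymmetric elliptic operators, and determine when the extension is valid. Let $P_1$ be a critical operator with smooth coefficients, ground state $\varphi$ and adjoint ground state $\varphi^*$. A subsolution with $0\neq\psi_+\le C\varphi$ forces a nonnegative operator $P_1+W$ to be critical, for every potential $W$, if and only if the drift form of $P_1$ is a gradient outside a compact set. If one also assumes that a positive adjoint supersolution is bounded by $C\varphi^*$, then in dimensions $d\ge3$ the principle holds if and only if a capacity of Allen--Cahn type vanishes. For $d=2$ this condition is sufficient but not necessary. The positive results allow measurable coefficients and different principal parts.
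\end{abstract}

\section{Introduction}

On a domain $\Omega\subseteq\R^d$ we consider real operators
\begin{equation}\label{P}
Pu=-\nabla\cdot(A\nabla u+u\tilde b)+b\cdot\nabla u+Vu .
\end{equation}
The matrix $A$ is symmetric, measurable, locally bounded and locally uniformly positive definite. We assume $b,\tilde b\in L^q_\loc$ and $V\in L^{q/2}_\loc$, where $q>d$ and $q\ge2$. Solutions, subsolutions and supersolutions are weak ones in $H^1_\loc(\Omega)$. We write $|\xi|_A^2=A\xi\cdot\xi$ and $u_+=\max\{u,0\}$.

The formal adjoint $P^*$ is obtained by interchanging $b$ and $\tilde b$. The lack of symmetry is measured by the \emph{drift form}
\[
\theta:=A^{-1}(\tilde b-b),
\]
which does not depend on $V$. For two operators $P_0,P_1$ of the form \eqref{P}, subscripts distinguish the corresponding objects.

The operator $P$ is \emph{nonnegative} if it has a positive supersolution in $\Omega$. It is \emph{critical} if this supersolution is unique up to a constant factor, and \emph{subcritical} if it is not. In the critical case the supersolution is a solution, called the \emph{ground state}. Each of these three properties holds for $P$ if and only if it holds for $P^*$. Our starting point is the following result.

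\begin{theorem}[{Pinchover \cite[Theorem 1.7]{P}}]\label{old}
Let $P_j=-\nabla\cdot(A_j\nabla)+V_j$. Suppose that $P_1$ is critical with ground state $\varphi$, and that $P_0$ is nonnegative and has a subsolution $\psi$ with $\psi_+\ne0$ and
\begin{equation}\label{one}
\psi_+^2A_0\le C\varphi^2A_1\qquad\text{a.e. in }\Omega .
\end{equation}
Then $P_0$ is critical and $\psi$ is its ground state.
\end{theorem}

A version for the $p$-Laplacian was proved in \cite{PTT}. The nonsymmetric case was raised in \cite[Problem 5]{P}.

\begin{problem}\label{prob}
Does Theorem~\ref{old} have an extension to nonsymmetric operators, at least when $P_0-P_1$ is a potential?
\end{problem}

Arapostathis, Biswas and Ganguly \cite[Theorems 2.2 and 2.3]{ABG} gave a positive answer when $V_0-V_1$ has a suitable sign near infinity, or when the operator with potential $\min\{V_0,V_1\}$ has a positive supersolution there. Ganguly and Pinchover \cite[Section 8]{GP} treated differences $V_0-V_1$ that are controlled by a Hardy weight. These results restrict the potentials, which Theorem~\ref{old} does not. For operators without a potential, recurrence criteria for nonsymmetric diffusions can be found in \cite{Pinsky,GL,GiT}, and Pessoa, Pigola and Setti \cite{PPS} recently obtained one under a square integrability condition on the nonsymmetric part of the drift.

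It was suggested in \cite[Remarks 4.1]{P} that adjoint solutions should enter the hypothesis, through products. A bound on the product alone is not enough: the subcritical operator $-\mathrm{d}^2/\mathrm{d}x^2+1$ on $\R$ has the solutions $e^{\pm x}$. We therefore bound the two factors separately. Our comparison theorem is the following.

\begin{theorem}\label{main}
Let $P_0,P_1$ be of the form \eqref{P}, and assume the following.
\begin{itemize}
\item[(i)] $P_1$ is critical, and $\varphi,\varphi^*$ are the ground states of $P_1,P_1^*$. Put
\begin{equation}\label{xi}
\xi:=\theta_0+\nabla\log(\varphi/\varphi^*).
\end{equation}
\item[(ii)] $P_0$ has a subsolution $\psi$ with $\psi_+\neq0$, and $P_0^*$ has a positive supersolution $\psi^*$.
\item[(iii)] For some measurable $\kappa:\Omega\to[1,\infty]$,
\[
\psi_+^2A_0\le C\varphi^2A_1,\qquad(\psi^*)^2A_0\le C\kappa^2(\varphi^*)^2A_1\qquad\text{a.e.}
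\]
\item[(iv)] There are nonnegative, compactly supported $f_k\in H^1\cap L^\infty$ such that $\liminf f_k>0$ a.e. and
\[
\int_\Omega\varphi\varphi^*\,\frac{|\nabla f_k-\frac12f_k\xi|^2_{A_1}}{(1+f_k^2/\kappa)^2}\dx\to0 .
\]
\end{itemize}
Then $P_0$ is critical, and $\psi,\psi^*$ are the ground states of $P_0,P_0^*$.
\end{theorem}

Where $\kappa=\infty$ nothing is required of $\psi^*$. Theorem~\ref{old} is the case $\kappa\equiv\infty$, $\xi=0$, in which (iv) follows from (i). The next two theorems make (iv) explicit when $\psi^*$ is unrestricted and when $\kappa\equiv1$. They also show that the resulting conditions are optimal for \emph{each individual} smooth operator $P_1$ (in the second case, for $d\ge3$). The first one settles Problem~\ref{prob} under the original hypothesis \eqref{one}.

\begin{theorem}\label{onesided}
Let $P_1$ be critical with ground state $\varphi$.
\begin{itemize}
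\item[(a)] Suppose that $\theta_0=\theta_1=\nabla g$ outside a compact set, for some function $g$. If $P_0$ is nonnegative and has a subsolution $\psi$ with $\psi_+\ne0$ that satisfies \eqref{one}, then $P_0$ is critical and $\psi$ is its ground state.
\item[(b)] Suppose that $P_1$ has smooth coefficients, and that there is no compact set outside which $\theta_1$ is a gradient. Then for every positive $\Phi\in C(\Omega)$ there is $W\in C^\infty(\Omega)$ such that $P_1+W$ is subcritical and has a positive solution $\psi\le\Phi$.
\end{itemize}
\end{theorem}

So in case (b) no upper bound on $\psi$ forces criticality, however fast the drift decays. A bound on $\psi^*$ changes the picture. For a compact set $K\subset\Omega$, let $\cW(K)$ be the set of compactly supported Lipschitz functions $w:\Omega\to[0,1]$ with $w=1$ on $K$. With $\xi$ as in \eqref{xi}, define
\[
\cE(w):=\int_\Omega\varphi\varphi^*\big(|\nabla w|_{A_1}^2+w^2(1-w)^2|\xi|_{A_1}^2\big)\dx,\qquad
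\Cp(K):=\inf_{\cW(K)}\cE .
\]
The functional $\cE$ is an Allen--Cahn energy. When $P_0=P_1+W$, the field $\varphi\varphi^*A_1\xi$ is the divergence free current of the two ground states, and $\Cp$ depends only on $P_1$.

\begin{theorem}\label{twosided}
Let $P_1$ be critical, with ground states $\varphi,\varphi^*$.
\begin{itemize}
\item[(a)] Suppose that $\Cp(K)=0$ for every compact $K$. Let $\psi,\psi^*$ be as in Theorem~\ref{main}(ii), and assume that
\begin{equation}\label{two}
\psi_+^2A_0\le C\varphi^2A_1,\qquad(\psi^*)^2A_0\le C(\varphi^*)^2A_1\qquad\text{a.e.}
\end{equation}
Then $P_0$ is critical, and $\psi,\psi^*$ are the ground states of $P_0,P_0^*$.
\item[(b)] Let $d\ge3$, let $P_1$ have smooth coefficients, and form $\Cp$ with $\theta_0=\theta_1$. If $\Cp(K)>0$ for some $K$, then there is $W\in C^\infty(\Omega)$ such that $P_1+W$ is subcritical and has a positive solution $\psi\le\varphi$, while $P_1^*+W$ has a positive supersolution $\psi^*\le\varphi^*$.
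\item[(c)] There is a smooth critical operator $P_1$ on $\R^2$ with $\Cp(K)>0$ for some $K$, for which the conclusion of (a) holds for all operators $P_0=P_1+W$ and all $\psi,\psi^*$ as in (a).
\end{itemize}
\end{theorem}

The energy $\cE(w)$ sees the drift only where $0<w<1$. Hence (a) imposes no global size condition: between a sequence of shells the drift is arbitrary. For $d=1$ every drift form is a gradient, and Theorem~\ref{onesided}(a) applies. For $d=2$ we do not obtain an explicit necessary and sufficient condition under \eqref{two}.

Section~\ref{s2} contains an inequality that replaces the ground state representation used in \cite{P}. The positive results are proved in Section~\ref{s3}. Section~\ref{s4} turns certain flows to infinity into subcritical potentials, and Sections~\ref{s5} and~\ref{s6} construct such flows. The planar example is in Section~\ref{s7}, and two open problems are listed in Section~\ref{s8}.

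\section{Preliminary results}\label{s2}

We use some standard facts; see \cite{Ag,GT,Pinsky} and \cite[Section 2]{GP}. If $\psi$ is a subsolution, then $\psi_+$ is a locally bounded subsolution. Positive supersolutions are locally bounded away from zero, and the minimum of two of them is a supersolution. A nonnegative operator has a positive solution, and solutions are continuous. A positive solution is a ground state if and only if it has minimal growth in a neighborhood of infinity in $\Omega$. Finally, by \cite{PT}, if $-\nabla\cdot(A\nabla)$ is critical, there are $u_k\in C_0^\infty(\Omega)$ with $u_k\to1$ in $L^2_\loc$ and $\int|\nabla u_k|_A^2\to0$.

Let $\cB(u,v)=\int(A\nabla u\cdot\nabla v+u\tilde b\cdot\nabla v+vb\cdot\nabla u+Vuv)\dx$. The \emph{current} of $u,v\in H^1_\loc\cap L^\infty_\loc$ is
\[
J(u,v):=A(v\nabla u-u\nabla v+uv\theta).
\]
For compactly supported $\chi\in H^1\cap L^\infty$, the product rule gives
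\begin{equation}\label{green}
\cB(u\chi,v)-\cB(u,v\chi)=-\int J(u,v)\cdot\nabla\chi\dx ,
\end{equation}
that is, $\nabla\cdot J(u,v)=uP^*v-vPu$. If $u,v>0$, then
\begin{equation}\label{logJ}
J(u,v)=uvA\big(\theta+\nabla\log(u/v)\big).
\end{equation}

\begin{lemma}\label{ineq}
Let $\psi\ge0$ and $v>0$ be locally bounded, with $P\psi\le-\omega$ and $P^*v\ge0$, where $0\le\omega\in L^1_\loc$. Then $\nabla\cdot J(\psi,v)\ge\omega v$. Moreover, if $f\in H^1\cap L^\infty$ has compact support and $s=f^2\psi/v$, then
\[
\int\frac{s}{1+s}\,\omega v\dx\le\int\frac{\psi^2}{(1+s)^2}\,\big|\nabla f-\tfrac12f\theta\big|_A^2\dx .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{green}. Put $X=A^{-1}J(\psi,v)$ and $Y=\nabla f-\frac12f\theta$. Then $\nabla s=(f/v)^2X+2(f\psi/v)Y$, so
\[
-J\cdot\nabla s=-\big|(f/v)X+\psi Y\big|_A^2+\psi^2|Y|_A^2\le\psi^2|Y|_A^2 .
\]
Now take $\chi=s/(1+s)$ in \eqref{green}.
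\end{proof}

\begin{lemma}\label{convex}
Let $P$ be nonnegative, and let $\psi$ be a subsolution with $\psi_+\ne0$. For a positive supersolution $u$, put
\[
t=\frac{\psi_+}{u},\qquad\psi_u=\frac{\psi_+^2}{u+\psi_+},\qquad\omega_u=\frac{2u|\nabla t|_A^2}{(1+t)^3}.
\]
Then $0\le\psi_u\le\psi_+$ and $P\psi_u\le-\omega_u$. If, for every such $u$, we have $\omega_u=0$ a.e. on $\{\psi>0\}$, then $P$ is critical and $\psi$ is its ground state.
\end{lemma}

\begin{proof}
We have $\psi_u=u\Lambda(t)$ with $\Lambda(t)=t^2/(1+t)$. For a test function $\zeta\ge0$, the chain rule gives
\[
\cB(\psi_u,\zeta)=\cB(\psi_+,\Lambda'(t)\zeta)+\cB\big(u,(\Lambda(t)-t\Lambda'(t))\zeta\big)-\int\omega_u\zeta\dx .
\]
The first two terms are nonpositive, since $\Lambda'\ge0$ and $\Lambda-t\Lambda'\le0$. If $\omega_u=0$ on $\{\psi>0\}$, then $\nabla t=0$ a.e. in $\Omega$. So $t$ is a positive constant, and every positive supersolution is a multiple of $\psi$.
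\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s3}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u$ be a positive supersolution of $P_0$, and let $v$ be the minimum of $\psi^*$ and a positive solution of $P_0^*$. Put $\alpha=\psi_u/\varphi$ and $\beta=v/\varphi^*$. We apply Lemma~\ref{ineq} to $\psi_u$, $v$ and $f=f_k\sqrt{\varphi^*/\varphi}$. Then $s=s_k=f_k^2\alpha/\beta$, and
\[
\int\frac{s_k}{1+s_k}\,\omega_uv\dx\le\int\varphi\varphi^*\Big(\frac{\alpha}{1+f_k^2\alpha/\beta}\Big)^2\big|\nabla f_k-\tfrac12f_k\xi\big|^2_{A_0}\dx .
\]
Let $M=\max\{\alpha,\beta/\kappa\}$. The quotient in parentheses is increasing in $\alpha$ and $\beta$, so it is at most $M/(1+f_k^2/\kappa)$. By (iii), $M^2A_0\le CA_1$. Thus the right side tends to $0$ by (iv). Fatou's lemma gives $\omega_u=0$ a.e. on $\{\psi>0\}$, and Lemma~\ref{convex} applies. As $P_0^*$ is then critical too, $\psi^*$ is its ground state.
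\end{proof}

\begin{proof}[Proof of Theorem~\ref{onesided}(a)]
After cutting off $g$, we may assume that $g\in W^{1,q}_\loc(\Omega)$ and that $\theta_0=\theta_1=\nabla g$ outside a compact set $K$. Outside $K$, the current for $P_1$ satisfies $J(\varphi v,\varphi e^g)=\varphi^2e^gA_1\nabla v$. Taking $v=1$ shows that $P_1^*(\varphi e^g)=0$ there. Hence
\[
\varphi e^gP_1(\varphi v)=Sv:=-\nabla\cdot(\varphi^2e^gA_1\nabla v)\qquad\text{in }\Omega\setminus K .
\]
So the solution $1$ of $S$ has minimal growth at infinity, and $S$ is critical. Let $u_k$ be the sequence given by \cite{PT} for $S$, fix $\zeta\in\cW(K)$, and put $w_k=\zeta+(1-\zeta)|u_k|$. Along a subsequence, $w_k\to1$ a.e. and $E_k:=\int\varphi^2e^g|\nabla w_k|^2_{A_1}\to0$.

Let $\psi^*$ be a positive solution of $P_0^*$. Then (iii) holds with $\kappa=1$ on $K$ and $\kappa=\infty$ elsewhere. Choose $\lambda_k\to\infty$ with $\lambda_k^2E_k\to0$, and put $f_k=\lambda_kw_k(\varphi e^g/\varphi^*)^{1/2}$. The integral in (iv) equals $\lambda_k^2E_k$ over $\Omega\setminus K$, and is $O(\lambda_k^{-2})$ over $K$.
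\end{proof}

\begin{proof}[Proof of Theorem~\ref{twosided}(a)]
Let $K_k$ be an exhaustion of $\Omega$, and choose $w_k\in\cW(K_k)$ with $\cE(w_k)\to0$. Multiplying $w_k$ by a constant slightly less than $1$, we keep $\cE(w_k)\to0$ and have $\max w_k<1$, with $w_k\ge1/2$ on $K_k$. For $f_k=w_k/(1-w_k)$,
\[
\frac{\nabla f_k-\frac12f_k\xi}{1+f_k^2}=\frac{\nabla w_k-\frac12w_k(1-w_k)\xi}{w_k^2+(1-w_k)^2}.
\]
Hence the integral in (iv), with $\kappa=1$, is at most $8\cE(w_k)$.
\end{proof}

Take $P_1=-\Delta$ on $\R^2$, and let $w$ be the logarithmic cutoff in the annulus $R<|x|<LR$. Its Dirichlet integral is $2\pi/\log L$, and we obtain the following.

\begin{corollary}\label{plane}
Let $P=-\Delta+b\cdot\nabla+V$ on $\R^2$, where
\[
\liminf_{R\to\infty}\int_{R<|x|<LR}|b|^2\dx=0\qquad\text{for every }L>1 .
\]
If $P$ has a subsolution $\psi$ with $0\ne\psi_+\in L^\infty$, and $P^*$ has a bounded positive supersolution, then $P$ is critical and $\psi$ is its ground state.
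\end{corollary}

This covers all $b=o(1/|x|)$. Example~\ref{ratchet} shows that it fails for $|b|=\eps/|x|$, for every $\eps>0$.

\section{From flows to subcritical potentials}\label{s4}

\begin{proposition}\label{key}
Let $P$ have smooth coefficients. Let $a>0$ be continuous, let $h$ be locally Lipschitz, and put $\eta=\theta+\nabla h$. Suppose that a measurable vector field $F$, a compact set $K$ and a constant $c>0$ satisfy
\begin{equation}\label{flow}
|F|^2_{A^{-1}}\le a\,F\cdot\eta\ \text{ a.e.},\qquad-\int F\cdot\nabla w\dx\ge c\ \text{ for all }w\in\cW(K).
\end{equation}
Then there is $W\in C^\infty(\Omega)$ such that $P+W$ is subcritical and has a positive solution $\psi\le\sqrt{ae^{h}}$, and $P^*+W$ has a positive supersolution $\psi^*\le\sqrt{ae^{-h}}$.
\end{proposition}

The first step of the proof is a lamination, of a kind that is classical in homogenization (cf.\ \cite{MS}).

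\begin{proof}
Note that $F$ is locally bounded. Fix $\tau>0$ and a smooth function $0<\eps\le a$ with $\int\eps|\eta|_A^2\le\tau$. Below, $C$ is an absolute constant.

\emph{Step 1.} We claim that there are smooth functions $\tilde h,\sigma_0$ and a divergence free field $D\in L^2_\loc$ with the following properties: $|\tilde h-h|\le1$, $0\le\sigma_0\le3a$, and the fields $\tilde\eta:=\theta+\nabla\tilde h$ and $R:=\sigma_0A\tilde\eta-F-D$ satisfy
\begin{equation}\label{err}
\int\eps|\tilde\eta|_A^2\dx+\int\eps^{-1}|R|^2_{A^{-1}}\dx\le C\tau .
\end{equation}
We first find Lipschitz $\tilde h=h+\chi$ and bounded $\sigma_0$.

Suppose that $A,a,\eta,F$ are constant on a cube $Q$. If $F=0$, let $\sigma_0,\chi,D$ vanish on $Q$. Otherwise put
\[
s=|F|^2_{A^{-1}}/(F\cdot\eta)\in(0,a],\qquad n=\eta-s^{-1}A^{-1}F .
\]
Then $F\cdot n=0$ and $|n|_A\le|\eta|_A$. If $n=0$, take $\sigma_0=s$, $\chi=0$, $D=0$. If $n\ne0$, let $p$ be a periodic sawtooth function with $p'=\pm1$, let $\zeta\in C_0^\infty(Q;[0,1])$, and put
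\[
\chi=k^{-1}\zeta\,p(kn\cdot x),\quad\sigma_0=s\big(1-p'(kn\cdot x)\big),\quad D_i=\sum_j\partial_j\Big(\chi\,\frac{n_iF_j-F_in_j}{|n|^2}\Big).
\]
The field $D$ is divergence free and supported in $Q$. Where $\zeta=1$ we have $\sigma_0A(\eta+\nabla\chi)=(1-p')F=F+D$, so $R=0$. For large $k$, the remainder $R$ is bounded independently of $\zeta$. Choosing first $\zeta$ and then $k$, we make $\|R\|_{L^2(Q)}$ and $\|\chi\|_\infty$ arbitrarily small, with $|\nabla\chi|_A\le|\eta|_A+O(1/k)$.

In general, write $\Omega$ as a locally finite union of nonoverlapping cubes $Q_i$, $i\geq 1$. Divide $Q_i$ into equal small cubes $Q$, and apply the construction in $Q$ to the values of $A,a,\eta,F$ at a point $x_Q\in Q$. By averaging over $x_Q$, these points can be chosen so that the frozen fields tend to the true ones in $L^2(Q_i)$ as the mesh tends to zero. On $Q_i$, the functions $\sigma_0$ and $\nabla\chi$ are bounded independently of the mesh. So we can achieve $|\chi|\le1/2$, $\sigma_0\le3a$, and
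\[
\int_{Q_i}\eps^{-1}|R|^2_{A^{-1}}\le2^{-i}\tau,\qquad\int_{Q_i}\eps|\nabla\chi|_A^2\le2\int_{Q_i}\eps|\eta|_A^2+2^{-i}\tau .
\]
Finally, approximate $h+\chi$ by a smooth function, uniformly and in $H^1$, with sufficient accuracy on each $Q_i$. Then approximate $\sigma_0$ in $L^2(Q_i)$ by a smooth function compactly supported in $Q_i$ and obeying the same bound. This proves the claim.

\emph{Step 2.} Put $\sigma=\sigma_0+\eps$, and choose $0\le\rho\in C_0^\infty(\Omega)$ with $\int\rho=\tau$. On a smooth exhaustion $\Omega_n\supset K$, consider
\begin{equation}\label{burgers}
\nabla\cdot\big(\sigma A(\nabla u+u(1-u)\tilde\eta)\big)=\rho u,\qquad u=1\text{ on }\partial\Omega_n .
\end{equation}
With $u(1-u)$ replaced by the bounded function $u_+(1-u)_+$, Schauder's fixed point theorem gives a solution $u_n$. Testing with $(u_n-1)_+$ and $(-u_n)_+$ shows that $0\le u_n\le1$. So $u_n$ solves \eqref{burgers}, and it is smooth on $\overline{\Omega_n}$.

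Suppose that $u=u_n\le1/2$ on $K$. Then $w=12\int_{\max\{u,1/2\}}^1t(1-t)\,\mathrm{d}t$, extended by zero, belongs to $\cW(K)$. Test \eqref{burgers} with $\min\{1,2-2u\}$, and write $\sigma A\tilde\eta=F+D+R'$, where $R'=R+\eps A\tilde\eta$. By \eqref{flow} and \eqref{err},
\begin{align*}
\frac\tau2&\ge\int_{\{u>1/2\}}\big(\eps|\nabla u|_A^2+u(1-u)(F+D+R')\cdot\nabla u\big)\\
&\ge-\frac1{12}\int F\cdot\nabla w-\frac1{64}\int\eps^{-1}|R'|^2_{A^{-1}}\ \ge\ \frac c{12}-C\tau .
\end{align*}
We fix $\tau$ so small that this is impossible. Then $\max_Ku_n>1/2$ for all $n$.

By interior estimates, a subsequence converges locally uniformly to a smooth solution $u\not\equiv0$ of the equation in \eqref{burgers} on $\Omega$, with $0\le u\le1$. The function $u$ solves a linear elliptic equation, and $1-u$ is a supersolution of another one, with right side $\rho u$. The Harnack and weak Harnack inequalities give first $u>0$, and then $u<1$.

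\emph{Step 3.} Put
\[
\psi=\tfrac14\sqrt{\sigma}\,e^{\tilde h/2}u,\qquad\psi^*=\tfrac14\sqrt\sigma\,e^{-\tilde h/2}(1-u),\qquad W=-P\psi/\psi .
\]
Since $\sigma\le4a$, the stated bounds hold. By \eqref{logJ},
\[
16J(\psi,\psi^*)=\sigma A(\nabla u+u(1-u)\tilde\eta).
\]
Therefore $16\psi(P^*+W)\psi^*=\rho u$. So $\psi^*$ is a positive supersolution which is not a solution, and $P+W$ is subcritical.
\end{proof}

The simplest flow of the type \eqref{flow} comes from a ratchet (cf.\ \cite{R}).

\begin{example}\label{ratchet}
Let $P=-\Delta+b\cdot\nabla$ on $\R^2$, where $b$ is smooth and $b=-\eps\nabla\vartheta$ for $r\ge1$, in polar coordinates. For $r\ge1$ put
\[
z=\log r-\vartheta,\qquad h=\tfrac\eps4\sin z,\qquad F=\big(1-\tfrac12\cos z\big)^{-1}(\eps\nabla\vartheta+\nabla h).
\]
Extend $h$ to the disc as a Lipschitz function, and $F$ by zero. For $r>1$ the field $F$ is divergence free, and its flux is $\frac\eps4\int_0^{2\pi}\cos z\,(1-\frac12\cos z)^{-1}\mathrm{d}z>0$. So \eqref{flow} holds with $a=2$, and some subcritical $P+W$ has a bounded positive solution and a bounded positive adjoint supersolution.
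\end{example}

\section{Proof of Theorem~\ref{onesided}(b)}\label{s5}

Here $d\ge2$, and we drop the subscript $1$. We verify \eqref{flow} with $a=\Phi^2e^{-h}$. The flow follows a ray to infinity, and on its way it spirals around loops of positive circulation.

\emph{Step 1: the loops.} We find a properly embedded smooth ray $\Gamma$ and a locally finite family of disjoint smooth simple loops $\gamma_n$, with $\oint_{\gamma_n}\theta>0$, such that $\Gamma$ meets each $\gamma_n$ exactly once and is not tangent to it.

Exhaust $\Omega$ by closures $K_n$ of smooth bounded domains. Each $\Omega\setminus K_n$ has finitely many components. By K\"onig's lemma there are components $U_n$ of $\Omega\setminus K_n$, with $U_{n+1}\subset U_n$, on none of which $\theta$ is a gradient. Each $U_n$ contains a closed polygon with nonzero circulation, hence a simple one, hence a smooth simple loop $\gamma_n$ with nonzero circulation. Passing to a subsequence, we may assume that $\gamma_n\subset U_n\setminus\overline{U_{n+1}}$. If $d\ge3$, join $\gamma_n$ to $\gamma_{n+1}$ inside $U_n$ and use general position.

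If $d=2$, then $\partial U_n\cap\Omega$ is a single Jordan curve $C_n$, and $U_n\setminus\overline{U_{n+1}}$ is connected. We may assume that $\gamma_n$ separates $C_n$ from $C_{n+1}$. Indeed, if it does not, consider a parallel copy $C'$ of $C_n$, and the sum of $C'$ and $\gamma_n$ along a thin band in $U_n\setminus\overline{U_{n+1}}$. Both curves separate $C_n$ from $C_{n+1}$. Their circulations differ by nearly $\pm\oint_{\gamma_n}\theta$, so one of them can replace $\gamma_n$. The loops are now nested, and the part of $\Omega$ between $\gamma_n$ and $\gamma_{n+1}$ is connected and lies in $U_n$. Arcs through these parts form $\Gamma$.

\emph{Step 2: the flow.} Choose a locally finite family of disjoint tubular neighborhoods $N_n\cong S^1\times[2n,2n+1]\times\overline{B^{d-2}}$ of the loops, with coordinates $(t,s,z)$, such that $\Gamma\cap N_n$ is a coordinate segment in the $s$ direction. We take them so thin that $\theta$ has positive circulation on every $t$-circle. Then there is $g\in C^\infty(\Omega)$ with $(\theta+\nabla g)\cdot\partial_t>0$ on each $N_n$. Extend $s$ to a smooth function on $\Omega$ which parametrizes $\Gamma$ by $[0,\infty)$. Let $Y_n$ be $\partial_t$ divided by the Jacobian of the coordinates, and $Y_n=0$ off $N_n$. The product of $Y_n$ with any bounded function of $s$ is divergence free in $\Omega$.

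Take a tube around $\Gamma$, fibered by level sets of $s$, whose part with $s\in[2n,2n+1]$ lies in $N_n$. In this tube, choose a smooth field $F_0=\varrho X$, with $\varrho\ge0$ and $X\cdot\nabla s=1$, whose divergence in $\Omega$ is nonnegative, nonzero and compactly supported. This is simply a flow along the tube from a source near its starting point. There is a continuous function $M(s)$ which bounds $\varrho$, $\varrho|X|^2_{A^{-1}}$ and $|X\cdot(\theta+\nabla g)|$ on the tube.

For a positive, locally Lipschitz function $y$ on $\R$, put
\[
h=g+\log y(s),\qquad F=F_0+\sum_n\beta_n\big(1+|y'(s)|/y(s)\big)Y_n .
\]
We require $y'=(M+1)y$ on the gaps $[0,\infty)\setminus\bigcup_{n\geq 1}[2n,2n+1]$. On the corresponding parts of the tube, $F\cdot\eta\ge\varrho$ and $|F|^2_{A^{-1}}\le M\varrho$. On $N_n$ we have $Y_n\cdot\nabla s=0$. So a large constant $\beta_n$, independent of $y$, gives
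\[
F\cdot\eta\ge1+|y'|/y,\qquad|F|^2_{A^{-1}}\le c_n(1+|y'|/y)^2\qquad\text{on }N_n,
\]
with $c_n$ independent of $y$. Since $a=\Phi^2e^{-g}/y$, and $s$ is proper on the union of the tube and the $N_n$, the first condition in \eqref{flow} holds as soon as
\begin{equation}\label{y}
y+|y'|\le\eps(s)\qquad\text{on }[0,\infty),
\end{equation}
for a certain positive continuous function $\eps$ that does not depend on $y$.

Let $y$ be affine and decreasing on each $[2n,2n+1]$, so that $y+|y'|\le2y(2n)$ there. Choose $y(0)$ so small that \eqref{y} holds on $[0,3]$. Inductively, choose $y(2n+1)\in(0,y(2n))$ so small that it holds on $[2n+1,2n+3]$. The second condition in \eqref{flow} holds with $K=\supp(\nabla\cdot F_0)$, because $\nabla\cdot F=\nabla\cdot F_0$. Proposition~\ref{key} completes the proof.\qed

\section{Proof of Theorem~\ref{twosided}(b)}\label{s6}

Write $A=A_1$, $m=\varphi\varphi^*$ and $c_0=\Cp(K)>0$. By \eqref{green} and \eqref{logJ}, $\nabla\cdot(mA\xi)=0$. The main point is the following lower bound for cuts.

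\begin{proposition}\label{cut}
Let $d\ge3$. There are a locally Lipschitz function $h$ with $|h|\le1$, a compact set $K'$ and $c>0$ such that, with $\eta=\xi+\nabla h$,
\[
\cC(w):=\int m\big(|\eta|_A|\nabla w|_A-A\eta\cdot\nabla w\big)\dx\ge c\qquad\text{for all }w\in\cW(K').
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{twosided}(b)]
We use a max-flow min-cut argument (cf.\ \cite{St}). At each point, the inequality $|F|^2_{A^{-1}}\le mF\cdot\eta$ describes the ball with center $mA\eta/2$ and radius $m|\eta|_A/2$. The fields that satisfy it a.e. form a convex, weakly compact subset of $L^2_\loc$. The maximum of $-\int F\cdot\nabla w$ over this set is $\cC(w)/2$. Since $\cW(K')$ is convex, the minimax theorem \cite{Si} gives a single such $F$ with $-\int F\cdot\nabla w\ge c/2$ for all $w\in\cW(K')$. Now apply Proposition~\ref{key} with $a=m$, and with $h+\log(\varphi/\varphi^*)$ in place of $h$. Dividing $\psi$ and $\psi^*$ by $\sqrt e$ gives the stated bounds.
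\end{proof}

The function $h$ will oscillate on a fine scale, and each of its intermediate level sets will be a connected network that spreads through all of $\Omega$. Disjoint networks of this kind need $d\ge3$; for a related use of them in homogenization see \cite{CS}. We rely on the following theorem of Bowditch \cite{Bo} (for compact manifolds, see also \cite{BDG}).

\begin{quote}
\emph{A complete Riemannian $d$-manifold with sectional curvatures in $[-1,1]$ and injectivity radius at least $1$ has a smooth triangulation which is $L$-bi-Lipschitz when every simplex is given the metric of a regular unit simplex. The constant $L$ depends only on $d$.}
\end{quote}

\begin{proof}[Proof of Proposition~\ref{cut}]
In this proof $C$, and the small constant $\eps_0$, depend only on $d$.

\emph{Step 1: the function $h$.} Let $r>0$ be $1$-Lipschitz for the metric $A^{-1}$. Such a function exists below any given positive continuous function. Smooth $r$ by a Whitney partition of unity, and multiply the result by a small dimensional constant, to get $\delta$. If $r$ is small enough, then in the coordinates $x=x_0+\delta(x_0)A(x_0)^{1/2}y$, $|y|\le10L$, the function $\delta/\delta(x_0)$ is $C^2$-close to $1$ and the metric $\delta^{-2}A^{-1}$ is $C^2$-close to the Euclidean one, uniformly in $x_0$ (cf.\ \cite{MN}). So this metric satisfies the hypotheses of Bowditch's theorem.

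Take the barycentric subdivision of the resulting triangulation, and regard its simplices as regular unit simplices. Until the end of the proof, norms without a subscript and integrals without $\mathrm{d}x$ refer to this piecewise Euclidean metric. The star $X_z$ of a vertex $z$ contains at most $C$ simplices. Put $\ell_z(x)=\xi(z)\cdot(x-z)$ and $\eps_z=\sup_{X_z}|\xi-\nabla\ell_z|$. Since $m$ and $\xi$ are continuous, a sufficiently small $r$ ensures the following. On $X_z$, for every covector $\alpha$, the measure $m|\alpha|_A^2\dx$ is comparable, up to the factor $C$, to $m_z|\alpha|^2$ times the volume, where $m_z=(m\delta^{d-2}\sqrt{\det A})(z)$. Moreover,
\begin{equation}\label{mesh}
|\ell_z|\le\tfrac1{16},\quad|\nabla\ell_z|\le\eps_0\ \text{ on }X_z,\qquad\eps_z\le\eps_0,\qquad\sum_zm_z\eps_z^2\le\eps_0c_0 .
\end{equation}
For the last bound, note that $m_z\eps_z^2\le C\int_{X_z}m\,\sup_{X_z}|\xi-\xi(z)|_A^2\dx$.

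In a barycentric subdivision, the vertices of each $d$-simplex carry the labels $0,\dots,d$. Let $h=-1$ at the vertices labelled $0$ or $1$, let $h=1$ at the others, and let $h$ be affine on each simplex. Since $d\ge3$, \emph{every facet of a $d$-simplex has vertices of both signs.} Let $K'$ be the union of the stars that meet $K$. For $w\in\cW(K')$ put
\[
e_z^2=\frac1{m_z}\int_{X_z}m\big(|\eta|_A|\nabla w|_A-A\eta\cdot\nabla w\big)\dx+\eps_z^2+\int_{X_z}w(1-w).
\]

\emph{Step 2: $w$ is locally close to a step function.} Put $g_z=h+\ell_z$, $I=(-\frac34,\frac34)$ and $D_z=\{x\in X_z:g_z(x)\in I\}$. We claim that there is $H_z\in\bar I$ with
\begin{equation}\label{step}
\int_{D_z}\big|w-\mathbf 1_{\{g_z>H_z\}}\big|\le Ce_z .
\end{equation}
This is an estimate of height by tilt excess, as in De Giorgi's theory of minimal surfaces.

A point of a $d$-simplex $T$ at which $|h|<1$ is uniquely of the form $\frac{1-h}2y_-+\frac{1+h}2y_+$, with $y_\pm$ in the face where $h=\pm1$. The pair $y=(y_-,y_+)$ ranges over a convex polytope $S_T$ of dimension $d-1$. Let $S$ be the union of the $S_T$ for $T\subset X_z$, glued as the simplices are. By \eqref{mesh}, $x\mapsto(y,t)=(y,g_z(x))$ is a $C$-bi-Lipschitz map of $D_z$ onto $S\times I$. The simplices of $X_z$ are connected through facets. By the property in italics, the polytopes $S_T$ are connected through facets as well. Hence $S$ satisfies the $L^1$ Poincar\'e inequality with constant $C$.

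We work on $S\times I$, where $\eta=\nabla t+O(\eps_z)$. The expression
\[
|\eta||\alpha|-\eta\cdot\alpha=\tfrac12|\eta||\alpha|\,\Big|\frac\eta{|\eta|}-\frac\alpha{|\alpha|}\Big|^2
\]
changes by a bounded factor when the Euclidean norm is replaced by an equivalent one. So $\Theta:=\int(|\nabla w|-\partial_tw)$ satisfies $\Theta\le Ce_z^2+C\eps_z^2\int|\nabla w|$. Also $\int|\nabla w|\le\Theta+|S|$, because $0\le w\le1$. For small $\eps_0$ it follows that $\Theta\le Ce_z^2$.

Let $\bar w(t)$ be the mean of $w(\cdot,t)$ over $S$, and put $H_z=\inf\{t\in I:\bar w(t)\ge\frac12\}$, with $H_z=\frac34$ if there is no such $t$. In proving \eqref{step} we may assume that $e_z$ is small. Since $|\nabla_yw|^2\le2|\nabla w|(|\nabla w|-\partial_tw)$, the Poincar\'e and Cauchy--Schwarz inequalities give
\[
\int|w-\bar w|\le C\int|\nabla_yw|\le Ce_z,\qquad\text{and hence}\qquad\int\bar w(1-\bar w)\le Ce_z .
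\]
The negative variation of $\bar w$ is at most $C\Theta\le\frac14$. So $\bar w<\frac12$ for $t<H_z$, and $\bar w\ge\frac14$ for $t>H_z$. Thus $|\bar w-\mathbf 1_{\{t>H_z\}}|\le4\bar w(1-\bar w)$, which proves \eqref{step}.

\emph{Step 3: neighboring heights agree.} Put $H^z=H_z-\ell_z$, so that $\{g_z>H_z\}=\{h>H^z\}$. Let $z,z'$ be vertices of $T$, and let $\Delta=H^{z'}-H^z$ and $e=e_z+e_{z'}$. Then $|\Delta|\le2$ and $\operatorname{osc}_T\Delta\le Ce$. Let $N$ be the part of $T\cap D_z\cap D_{z'}$ where $h$ lies strictly between $H^z$ and $H^{z'}$. By \eqref{step}, $|N|\le Ce$.

Suppose that $|H_z|\le\frac12$. If $\beta:=\min_T|\Delta|>0$, then $N$ contains one of the two slabs $T\cap\{0<\pm(g_z-H_z)<\beta/32\}$, so $\beta\le Ce$. Hence $\sup_T|\Delta|\le Ce$. Suppose instead that $H_z<-\frac12$ and $H_{z'}>\frac12$. Then $N\supset T\cap\{|h|<\frac14\}$, so $e\ge1/C$. Consequently,
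\begin{equation}\label{agree}
\sup_T|H^z-H^{z'}|\le Ce_T\quad\text{for all vertices }z,z'\text{ of }T,\qquad e_T:=\sum_{z\in T}e_z,
\end{equation}
unless the numbers $H_z$, $z\in T$, are all larger than $\frac12$ or all smaller than $-\frac12$.

\emph{Step 4: a competitor for $\Cp(K)$.} Let $\lambda_z$ be the piecewise affine hat functions, and put $H=\sum_z\lambda_zH^z$. If $|H|<\frac14$ somewhere on $T$, then \eqref{agree} holds. Fixing a vertex $z_0$ of $T$, we get on $T$
\[
|\nabla H+\xi|=\Big|\sum_z(H^z-H^{z_0})\nabla\lambda_z+\sum_z\lambda_z(\xi-\nabla\ell_z)\Big|\le Ce_T .
\]
We have $H_z=-\frac34$ if $w=1$ on $X_z$, and $H_z=\frac34$ if $w=0$ on $X_z$. Therefore $v=\min\{1,(\frac12-2H)_+\}$ belongs to $\cW(K)$. Since $\int mA\xi\cdot\nabla v\dx=0$,
\begin{align*}
\frac{c_0}4\le\frac{\cE(v)}4&\le\frac14\int m|\nabla v|_A^2\dx+\int_{\{0<v<1\}}m|\xi|_A^2\dx\\
&=\int_{\{|H|<1/4\}}m|\nabla H+\xi|_A^2\dx\le C\sum_zm_ze_z^2 .
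\end{align*}
By \eqref{mesh}, with $\eps_0$ small, there is a locally bounded function $M$, independent of $w$, such that
\[
\cC(w)+\int Mw(1-w)\dx\ge c_0/C\qquad\text{for all }w\in\cW(K').
\]
Apply this to $w_j=\min\{1,(nw-j)_+\}$ for $j=0,\dots,n-1$, and average. We have $\sum_j\cC(w_j)=n\,\cC(w)$, while $\sum_jw_j(1-w_j)$ is at most $\frac14$ and vanishes off $\supp w$. Letting $n\to\infty$ gives $\cC(w)\ge c_0/C$.
\end{proof}

\section{Proof of Theorem~\ref{twosided}(c)}\label{s7}

For $n\ge1$ let $B_n\subset\R^2$ be the disc with center $x_n=(2^n,0)$ and radius $r_n=2^n/10$. The concentric discs $3B_n$ are disjoint. Let $m\ge1$ be smooth, with $m=4^n$ on $B_n$ and $m=1$ outside $\bigcup2B_n$. Fix a nonzero $\chi_0\in C_0^\infty(\{|x|<1\})$, and put
\[
\xi=\sum_n2^{-n}\nabla^\perp\big[\chi_0((x-x_n)/r_n)\big],\qquad P_1u=-\nabla\cdot(m\nabla u)-m\xi\cdot\nabla u .
\]
Then $\theta_1=\xi$ and $P_11=P_1^*1=0$. We take $\varphi=\varphi^*=1$; the criticality of $P_1$ is verified below.

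Let $w\in\cW(\overline{B_1})$, and let $a_n$ be the mean of $w$ on $B_n$. The Poincar\'e inequality gives $|a_n-a_{n+1}|^2\le C\cE(w)$. If $\cE(w)$ is small, then some $a_n$ lies in $[\frac13,\frac23]$. After rescaling $B_n$ to unit size, $w$ is then close to $a_n$ in $L^2$, and $m|\xi|^2\dx$ becomes $|\nabla\chi_0|^2\dx$. So $\int_{B_n}mw^2(1-w)^2|\xi|^2$ is bounded below. This shows that $\Cp(\overline{B_1})>0$.

Now let $P=P_1+W$, and let $\psi,\psi^*$ be as in Theorem~\ref{main}(ii), with $\psi_+\le1$ and $\psi^*\le1$. By Lemma~\ref{convex}, it suffices to show that $\omega_u=0$ for every positive supersolution $u$. The case $W=0$, $\psi=\psi^*=1$ then also shows that $P_1$ is critical. Suppose that $\omega_u\ne0$, and fix a bounded, compactly supported $\mu\ne0$ with $0\le\mu\le\omega_u\psi^*$.

Choose radial $w_k\in\cW(\{|x|\le k\})$ which vary only in the annuli $1.3\cdot2^n<|x|<1.4\cdot2^n$ and satisfy $\|\nabla w_k\|_2\to0$. They are constant on each $3B_n$. Fix $j$ with $w_j=1$ near $\supp\mu$. For large $k$ put $\zeta=(1-w_j)w_k$, and take a disc $B\supset\supp w_k$.

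Add to $\psi_u$ a positive solution of $P$ which is at most $1$ on $B$, and call the sum $\hat\psi$. With $h=\log(\hat\psi/\psi^*)\in H^1(B)\cap L^\infty(B)$, we have in $B$
\[
J:=J(\hat\psi,\psi^*)=\sigma(\nabla h+\xi),\qquad\sigma=m\hat\psi\psi^*\le4me^{-|h|},\qquad\nabla\cdot J\ge\mu .
\]
For $v\in H_0^1(B)$,
\[
\int\mu v\le-\int J\cdot\nabla v_+\le\int(-J\cdot\nabla v)_+ .
\]
By the Hahn--Banach theorem, there is therefore a field $F=\lambda J$, with $0\le\lambda\le1$, such that $\nabla\cdot F=\mu$ in $B$. Choose such a field of least $L^2(B)$ norm.

On a disc $3B_n$ where $\zeta\ne0$, write $F=\nabla^\perp\chi$. On some concentric circle in $3B_n\setminus2B_n$, the oscillation of $\chi$ is at most $C\|F\|_{L^2(3B_n\setminus2B_n)}$. Inside this circle, truncate $\chi$ to its range on the circle. This produces another admissible field, so by minimality it changes nothing. Hence the same oscillation bound holds on $B_n$. Since $\|\operatorname{curl}\xi\|_{L^1(B_n)}=C2^{-n}$, integration by parts gives
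\[
\Big|\int_{B_n}F\cdot\xi\Big|\le C2^{-n}\|F\|_{L^2(3B_n\setminus2B_n)} .
\]
Put $E=\int\zeta^2|F|^2/\sigma$. On $\supp\nabla\zeta$ and on the annuli $3B_n\setminus2B_n$ we have $m=1$, so $\sigma(1+h^2)\le C$ there. Using $\lambda^2\le\lambda$ and $\zeta\mu=0$, we obtain
\[
E\le\int\zeta^2F\cdot(\nabla h+\xi)=-2\int\zeta hF\cdot\nabla\zeta+\sum_n\int_{B_n}\zeta^2F\cdot\xi\le CE^{1/2}\big(\|\nabla\zeta\|_2+1\big).
\]
So $E$ is bounded independently of $k$. But $\zeta=w_k$ on $\supp\nabla w_k$ for large $k$, and therefore
\[
0<\int\mu=-\int F\cdot\nabla(w_k^2)\le CE^{1/2}\|\nabla w_k\|_2\to0 .
\]
This contradiction completes the proof.\qed

\section{Open problems}\label{s8}

Theorem~\ref{twosided}(c) shows that the planar case is governed by a different quantity.

\begin{problem}
For $d=2$, characterize explicitly the critical operators $P_1$ for which \eqref{two} implies criticality for all $P_0=P_1+W$.
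\end{problem}

Like Theorem~\ref{old}, our results place no global restriction on the potentials, and Proposition~\ref{key} gives no bound on $W$.

\begin{problem}
For operators with bounded, uniformly elliptic coefficients on $\R^d$, find the exact range of Theorems~\ref{onesided} and~\ref{twosided} when only bounded potentials $W$ are admitted.
\end{problem}

\begin{thebibliography}{99}\small

\bibitem{Ag} S.~Agmon, On positivity and decay of solutions of second order elliptic equations on Riemannian manifolds, in \emph{Methods of Functional Analysis and Theory of Elliptic Equations}, Liguori, Naples, 1983, 19--52.

\bibitem{ABG} A.~Arapostathis, A.~Biswas and D.~Ganguly, Certain Liouville properties of eigenfunctions of elliptic operators, \emph{Trans. Amer. Math. Soc.} 371 (2019), 4377--4409.

\bibitem{BDG} J.-D.~Boissonnat, R.~Dyer and A.~Ghosh, Delaunay triangulation of manifolds, \emph{Found. Comput. Math.} 18 (2018), 399--431.

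\bibitem{Bo} B.~H.~Bowditch, Bilipschitz triangulations of riemannian manifolds, preprint, University of Warwick.

\bibitem{CS} M.~Camar-Eddine and P.~Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, \emph{Math. Models Methods Appl. Sci.} 12 (2002), 1153--1176.

\bibitem{GP} D.~Ganguly and Y.~Pinchover, Some new aspects of perturbation theory of positive solutions of second-order linear elliptic equations, arXiv:1812.03450.

\bibitem{GL} A.~Gaudilli\`ere and C.~Landim, A Dirichlet principle for non reversible Markov chains and some recurrence theorems, \emph{Probab. Theory Related Fields} 158 (2014), 55--89.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GiT} M.~Gim and G.~Trutnau, Recurrence criteria for generalized Dirichlet forms, arXiv:1508.02282.

\bibitem{MS} A.~Marino and S.~Spagnolo, Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}D_j)$ con operatori $\sum D_j(\beta D_j)$, \emph{Ann. Scuola Norm. Sup. Pisa} 23 (1969), 657--673.

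\bibitem{MN} O.~M\"uller and M.~Nardmann, Every conformal class contains a metric of bounded geometry, \emph{Math. Ann.} 363 (2015), 143--174.

\bibitem{PPS} L.~F.~Pessoa, S.~Pigola and A.~G.~Setti, Volume growth and parabolicity for non-symmetric operators, arXiv:2610.14375.

\bibitem{P} Y.~Pinchover, A Liouville-type theorem for Schr\"odinger operators, \emph{Comm. Math. Phys.} 272 (2007), 75--84.

\bibitem{PTT} Y.~Pinchover, A.~Tertikas and K.~Tintarev, A Liouville-type theorem for the $p$-Laplacian with potential term, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 357--368.

\bibitem{PT} Y.~Pinchover and K.~Tintarev, A ground state alternative for singular Schr\"odinger operators, \emph{J. Funct. Anal.} 230 (2006), 65--77.

\bibitem{Pinsky} R.~G.~Pinsky, \emph{Positive Harmonic Functions and Diffusion}, Cambridge University Press, 1995.

\bibitem{R} P.~Reimann, Brownian motors: noisy transport far from equilibrium, \emph{Phys. Rep.} 361 (2002), 57--265.

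\bibitem{Si} M.~Sion, On general minimax theorems, \emph{Pacific J. Math.} 8 (1958), 171--176.

\bibitem{St} G.~Strang, Maximal flow through a domain, \emph{Math. Programming} 26 (1983), 123--143.

\end{thebibliography}
\end{document}
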